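\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Odd length, Molien series and weights on real flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a single formula, with a case-free proof, for the signed distribution of the odd length over any parabolic quotient of any finite Weyl group: it is the quotient of the Molien series of two compact Lie groups. In type $B$ this is the formula conjectured by Stasinski and Voll. For Weyl groups of Kac--Moody algebras we show that the signed distributions are rational whenever they are defined, and for all affine Weyl groups we prove an analogue of Bott's product formula.

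We also show that the odd length grades the cellular complexes of real partial flag manifolds, and that this grading splits Deligne's weight filtration. This answers a question of Stasinski and Voll on the varieties of symmetric matrices of fixed rank.
\end{abstract}

\maketitle

\section{Introduction}

The distribution of the Coxeter length over a finite or affine Weyl group is governed by invariant theory; see \cite{Solomon,Steinberg}. Product formulae of a similar shape have been found for signed distributions of the \emph{odd length}, a statistic introduced for symmetric groups in \cite{KV} and for hyperoctahedral groups in \cite{SV}. In this paper we identify the invariant theory behind them.

Let $(a_{ij})_{i,j\in S}$ be a generalised Cartan matrix, with root lattice $Q=\bigoplus_{i\in S}\Z\alpha_i$. Put $P=\operatorname{Hom}(Q,\Z)$ and define $\alpha_i^\vee\in P$ by $\alpha_i^\vee(\alpha_j)=a_{ij}$. Let $W=\langle s_i\mid i\in S\rangle$ be the Weyl group and $l$ its length function. For $w\in W$, let $D(w)\subseteq S$ be the right descent set and $\Inv(w)$ the set of positive roots which $w$ makes negative. Following \cite{BCWeyl}, the odd length of $w$ is
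\[
L(w)=\#\{\alpha\in\Inv(w)\mid \alpha\text{ has odd height}\}.
\]
For $J\subseteq S$ we write $W_J=\langle s_j\mid j\in J\rangle$ and $W^J=\{w\in W\mid D(w)\cap J=\varnothing\}$, and set
\[
F^J(X)=\sum_{w\in W^J}(-1)^{l(w)}X^{L(w)},\qquad F(X)=F^\varnothing(X).
\]
The series $F$ is defined precisely when $L$ has finite fibres, in which case we call $L$ \emph{proper}. This holds if $W$ is finite or affine (Lemma~\ref{lem:proper}).

Call $J$ \emph{spherical} if $W_J$ is finite. For such $J$, let $G_J$ be the split reductive group over $\R$ with cocharacter lattice $Q$, simple coroots $\alpha_j$ and simple roots $\alpha_j^\vee$, where $j\in J$. Let $K_J$ be a maximal compact subgroup of $G_J(\R)$, with Lie algebra $\fk_J$. The group $K_J$ is usually disconnected. Its \emph{Molien series} $h_J(X)$ is the Hilbert series of the ring $R_J=\R[\fk_J]^{K_J}$ of invariant polynomials; Section~\ref{subsec:explicit} shows how to read it off from the Cartan matrix. If $W$ is finite then $K=K_S$ is connected, and the spaces $K/K_J$ are the real partial flag manifolds of $G_S$.

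Suppose that the Cartan matrix is affine, and that its transpose has type $\mathsf T_N^{(k)}$ in the notation of \cite{Kac}. We read $D_4^{(3)}$ as $G_2^{(1)}$, so that $k\in\{1,2\}$. Let $U$ be the simply connected compact group of type $\mathsf T_N$. Let $\theta$ be its Chevalley involution and $\sigma$ a diagram automorphism of order $k$, both taken with respect to the same pinning. Let $n_i$, $d_i'$ and $d_i''$ be the degrees of the basic invariant polynomials of the connected groups $U$, $K'=U^\theta$ and $K''=U^{\sigma\theta}$, respectively.

\begin{thm}\label{thm:main}
Suppose that $L$ is proper.
\begin{enumerate}
\item\label{one} If $J$ is spherical then $F^J=F\,h_J$. In particular, if $W$ is finite then, for all $J\subseteq S$,
\begin{equation}\label{eq:finite}
\sum_{w\in W^J}(-1)^{l(w)}X^{L(w)}=\frac{h_J(X)}{h_S(X)}.
\end{equation}
\item\label{two} For every $J\subseteq S$ the series $F^J$ is rational. With $I$ ranging over spherical subsets,
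\[
F^J(X)=\frac{\sum_{I\subseteq J}(-1)^{|I|}h_I(X^{-1})}{\sum_{I\subseteq S}(-1)^{|I|}h_I(X^{-1})}.
\]
\item\label{three} If the Cartan matrix is affine then
\[
F(X)=\frac{\prod_i(1-X^{d_i'})\prod_i(1-X^{d_i''})}{\prod_{i=1}^N(1-X^{n_i^*})},
\qquad
n_i^*=\begin{cases}2\lfloor n_i/2\rfloor&\text{if }k=1,\\ n_i&\text{if }k=2.\end{cases}
\]
\end{enumerate}
\end{thm}

For instance, take type $B_n$, with $S=\{0,\dots,n-1\}$ and $\alpha_0$ short. Let $S\setminus J=\{i_1<\dots<i_p\}$ and $i_{p+1}=n$. Then $G_S=\mathrm{Sp}_{2n}$, $K=\mathrm U(n)$ and $K_J=\mathrm U(i_1)\times\prod_r\mathrm O(i_{r+1}-i_r)$, so \eqref{eq:finite} becomes
\begin{equation}\label{eq:SV}
F^J(X)=\prod_{d=i_1+1}^{n}(1-X^d)\;\prod_{r=1}^{p}\ \prod_{d=1}^{\lfloor(i_{r+1}-i_r)/2\rfloor}(1-X^{2d})^{-1}.
\end{equation}
This is \cite[Conjecture~1.1]{SV}, three cases of which form the main theorem of that paper.

When $p=1$, the right-hand side of \eqref{eq:SV} counts symmetric matrices of given rank over finite fields. Stasinski and Voll ask whether this has a cohomological explanation. Our second theorem provides one, in all types and for all $J$. For finite $W$, let $Y_J=K_\C/(K_J)_\C$ be the quotient of the complexified groups. This variety has $K/K_J$ as a deformation retract, and $K/K_J$ has one Bruhat cell of dimension $l(w)$ for each $w\in W^J$.

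\begin{thm}\label{thm:weights}
Let $W$ be finite and $J\subseteq S$. For each $b\geq0$, the rational cellular cochains of $K/K_J$ supported on the cells with $L(w)=b$ form a subcomplex $C^*(b)$. Deligne's weight filtration $\mathcal W$ is given by
\[
\mathcal W_{2b}H^i(Y_J;\Q)=\mathcal W_{2b+1}H^i(Y_J;\Q)=\bigoplus_{b'\leq b}H^i(C^*(b')).
\]
In type $B_n$, with $J=S\setminus\{i_1\}$, the same holds for the variety of complex symmetric $n\times n$ matrices of rank $n-i_1$ in place of $Y_J$.
\end{thm}

We prove Theorem~\ref{thm:main} in Sections~\ref{sec:spherical}--\ref{sec:affine}, as Propositions~\ref{prop:quotient}, \ref{prop:rational} and \ref{prop:affine}, and Theorem~\ref{thm:weights} in Section~\ref{sec:weights}. The basic observation is that the cellular chains of $K_J$ form a differential graded algebra on which $L$ defines a second grading. We determine this grading on homology by an induction over the Coxeter complex. That induction, and our use of the alcove in the affine case, are modelled on the treatments of the ordinary length by Solomon \cite{Solomon} and Steinberg \cite{Steinberg}.

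We now describe what was known. Formula \eqref{eq:SV} was proved by Brenti and Carnevale \cite{BCA}, who also settled type $A$, and independently by Landesman \cite{Landesman}. Quotients in type $D$ were studied in \cite{BCD} and determined by Gu and Yu \cite{GuYu}. For finite $W$, product formulae for $F$ are given in \cite{BCWeyl} and by Stembridge \cite{Stembridge}, who expresses them through the degrees of an associated reflection group. Stembridge also shows that $F$ is divisible by the corresponding polynomial for $W_J$, and gives sufficient conditions for the quotient to equal $F^J$. By \eqref{eq:finite}, equality holds if and only if $K_J$ and its identity component have the same invariants.

Closest to our point of view is the work of Casian and Kodama on the Toda lattice. Their number $\eta(w)$ of blow-ups is $L(w^{-1})$, as one sees from \eqref{eq:additive} below. In \cite{CK}, building on \cite{CS}, they relate it to incidence numbers and Frobenius eigenvalues for the full flag manifold, and identify $F(q)$ with $|K(\mathbb F_q)|$ up to a sign and a power of $q$. Thus the case $J=\varnothing$ of \eqref{eq:finite}, and the idea that $L$ is a weight, are due to them. They consider Grassmannians in \cite{CKGrass} and discuss affine flag manifolds in \cite{CKAffine}. Our proofs do not use these results. To our knowledge, the uniform statements for arbitrary $J$ and parts \eqref{two} and \eqref{three} of Theorem~\ref{thm:main} are new.

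\section{Parities, Bruhat cells and a grading by $L$}\label{sec:prelim}

Let $\Lambda=P/2P=\operatorname{Hom}(Q,\Z/2)$, and let $\rho\in\Lambda$ be the height modulo $2$. The group $W$ acts on $\Lambda$ by $s_i\lambda=\lambda+\lambda(\alpha_i)\alpha_i^\vee$. For $\lambda\in\Lambda$ put
\[
L_\lambda(w)=\#\{\alpha\in\Inv(w)\mid\lambda(\alpha)=1\},
\]
so that $L=L_\rho$. If $l(uv)=l(u)+l(v)$ then $\Inv(uv)=\Inv(v)\sqcup v^{-1}\Inv(u)$, whence
\begin{equation}\label{eq:additive}
L_\lambda(uv)=L_{v\lambda}(u)+L_\lambda(v).
\end{equation}
In particular, $L$ depends only on the Coxeter system and on the $a_{ij}$ modulo $2$. This justifies our identification of $D_4^{(3)}$ with $G_2^{(1)}$.

We call $\lambda$ \emph{$J$-odd} if $\lambda(\alpha_j)=1$ for all $j\in J$. In this case $L_\lambda(v)=L(v)$ and $v\lambda-\lambda=v\rho-\rho$ for all $v\in W_J$.

\begin{lem}\label{lem:proper}
If $W$ is finite or affine then $L$ is proper. If $L$ is proper and $\lambda\in W\rho\setminus\{\rho\}$, then $L_\lambda$ has finite fibres and $\sum_{w\in W}(-1)^{l(w)}X^{L_\lambda(w)}=0$.
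\end{lem}

\begin{proof}
Let $W$ be affine, and compute $L(w)$ from a reduced word, letter by letter, using \eqref{eq:additive}. A letter which contributes $0$ does not change the current element $\lambda\in W\rho$. A run of such letters is therefore a reduced word in $W_I$, where $I=\{i\mid\lambda(\alpha_i)=0\}$. As $\lambda\neq0$, we have $I\neq S$, so $W_I$ is finite. Hence $l(w)$ is bounded in terms of $L(w)$.

Now let $\lambda=v\rho\neq\rho$. By \eqref{eq:additive} we have $|L_\lambda(w)-L(wv)|\leq l(v)$, so $L_\lambda$ has finite fibres. Choose $i$ with $\lambda(\alpha_i)=0$. Then $s_i\lambda=\lambda$, and $w\mapsto ws_i$ is a sign reversing involution preserving $L_\lambda$.
\end{proof}

For the rest of this section, let $J$ be spherical. Fix a pinning of $G_J$, with Borel subgroup $B$, and take $K_J$ to be the subgroup of $G_J(\R)$ fixed by the Chevalley involution. It meets the split torus in $M=Q\otimes\{\pm1\}$. We identify $\Lambda$ with the character group of $M$, writing $m^\lambda$ for the value of $\lambda$ at $m$. For $j\in J$, let $c_j(\varphi)\in K_J$ be the rotation by $\varphi$ in the $j$-th copy of $\mathrm{SL}_2(\R)$, and put $m_j=c_j(\pi)=\alpha_j(-1)$.

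The derived group of $G_J$ is simply connected, so its group of real points is connected. Hence the identity component $K_J^0$ satisfies $K_J=K_J^0M$ and $K_J^0\cap M=M_J:=\langle m_j\mid j\in J\rangle$.

Let $w=s_{j_1}\cdots s_{j_p}\in W_J$ be a reduced expression. By the Bruhat decomposition, the map
\[
(0,\pi)^p\times M\longrightarrow K_J\cap BwB,\qquad
(\varphi,m)\longmapsto c_{j_1}(\varphi_1)\cdots c_{j_p}(\varphi_p)\,m
\]
is a homeomorphism. Its extension to $[0,\pi]^p\times M$ sends the boundary into double cosets of smaller length. This makes $K_J$ a CW complex; see \cite{PS,LiuLiu} for this structure, and \cite{LiuLiu} for the splitting of its chain complex by characters of $M$.

Since $BuB\cdot BvB$ is a union of double cosets of length at most $l(u)+l(v)$, multiplication is cellular. The rational cellular chains thus form a differential graded algebra $A_J$, with degree zero part $\Q[M]$. Let $x_j\in A_J$ be the cell $c_j([0,\pi])$. Since $c_j(-\varphi)=c_j(\pi-\varphi)m_j$, we have, for $m\in M$,
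\begin{equation}\label{eq:relations}
\partial x_j=m_j-1,\qquad
mx_jm^{-1}=\begin{cases}x_j&\text{if }m^{\alpha_j^\vee}=1,\\-x_jm_j&\text{otherwise.}\end{cases}
\end{equation}
For each $w\in W_J$ choose a reduced word, and let $x_w$ be the corresponding product of the $x_j$. Any other reduced word for $w$ gives a product $\pm x_wm$ with $m\in M$. A non-reduced word gives $0$, as the product of its cells lies in a lower skeleton.

Let $e_\lambda\in\Q[M]$ be the primitive idempotent of the character $\lambda-\rho$. The elements $x_we_\lambda$, where $w\in W_J$ and $\lambda\in\Lambda$, form a basis of $A_J$. We give $x_we_\lambda$ the \emph{$L$-degree} $L_\lambda(w)$.

\begin{lem}\label{lem:grading}
We have $x_we_\lambda=e_{w\lambda}x_w$. The $L$-degree is a grading of the algebra $A_J$, and it is preserved by $\partial$.
\end{lem}

\begin{proof}
Note that $m_je_\lambda=-(-1)^{\lambda(\alpha_j)}e_\lambda$. By \eqref{eq:relations}, left multiplication by $M$ on $x_je_\lambda$ is therefore given by the character $\lambda-\rho+\lambda(\alpha_j)\alpha_j^\vee=s_j\lambda-\rho$. This proves the first claim.

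A product $(x_ue_\mu)(x_ve_\lambda)$ thus vanishes unless $\mu=v\lambda$ and $l(uv)=l(u)+l(v)$. In that case it equals $\pm x_{uv}e_\lambda$, and the $L$-degrees add by \eqref{eq:additive}. Finally, $\partial(x_je_\lambda)$ is $0$ if $x_je_\lambda$ has $L$-degree $1$, and $-2e_\lambda$ if it has $L$-degree $0$. The Leibniz rule gives the last claim.
\end{proof}

From now on all modules over $A_J$ are differential graded and carry an $L$-grading, and $\Tor_n$ denotes differential Tor in total degree $n$. If $\lambda$ is $J$-odd then the character $\lambda-\rho$ is trivial on $M_J$. It therefore defines a one-dimensional $A_J$-module $\Q_\lambda$, placed in degree and $L$-degree $0$. The trivial module is $\Q=\Q_\rho$.

For $I\subseteq J$, the algebra $A_I$ is a subalgebra of $A_J$, and we put
\[
C^I_\lambda=A_J\otimes_{A_I}\Q_\lambda .
\]
This module has a basis $x_u\otimes1$, $u\in W_J\cap W^I$, where $x_u\otimes1$ has degree $l(u)$ and $L$-degree $L(u)$. Filter the right $A_I$-module $A_J=\bigoplus_ux_uA_I$ by $l(u)$. The subquotients are sums of shifts of direct summands $e_\mu A_I$ of $A_I$. The tensor product is thus a derived one, and
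\begin{equation}\label{eq:shapiro}
\Tor^{A_J}(\Q,C^I_\lambda)=\Tor^{A_I}(\Q,\Q_\lambda),
\end{equation}
compatibly with both gradings.

\section{The case $J$ spherical}\label{sec:spherical}

In this section $J$ is spherical and $w_J$ is the longest element of $W_J$. Let $r=\rk K_J$. The polynomial ring $\R[\fk_J]^{K_J^0}$ has $r$ homogeneous generators, which we choose to be eigenvectors for $M$. Let $d_1,\dots,d_r$ be their degrees and $\chi_1,\dots,\chi_r\in\Lambda$ their characters.

We shall use the theorems of Hopf, Samelson and Borel \cite{Borel} in the following form. The Pontryagin algebra $E=H_*(K_J^0;\Q)$ is an exterior algebra on generators of degrees $2d_i-1$, and conjugation by $M$ acts on its indecomposables through the $\chi_i$. In particular,
\begin{equation}\label{eq:dim}
\sum_i(2d_i-1)=\dim K_J=l(w_J).
\end{equation}

\subsection{Two bounds for $L$}

\begin{lem}\label{lem:top}
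Let $\varepsilon$ be the number of even degrees of the reflection group $W_J$. Then $2L(w_J)-l(w_J)=\varepsilon$ and $r\leq\varepsilon\leq|J|$.
\end{lem}

\begin{proof}
The number of positive roots of height $h$ equals the number of exponents which are at least $h$; see \cite[Section~3.20]{Humphreys}. Taking the alternating sum over $h$ shows that $2L(w_J)-l(w_J)$ is the number of odd exponents, which is $\varepsilon$.

Consider the basic invariants of the derived Lie algebra of $G_J$. The Chevalley involution is $-1$ on a Cartan subalgebra, so it multiplies an invariant of degree $d$ by $(-1)^d$. Those of odd degree therefore vanish on $\fk_J$. A Cartan subalgebra of $\fk_J\otimes\C$ contains no non-zero nilpotent element, so on it the $\varepsilon$ invariants of even degree have the origin as their only common zero. Hence $r\leq\varepsilon$.
\end{proof}

\begin{lem}\label{lem:bound}
If $\lambda$ is $J$-odd, then all $L$-degrees occurring in $\Tor_n^{A_J}(\Q,\Q_\lambda)$ are at most $n/2$.
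\end{lem}

\begin{proof}
We use induction on $|J|$ and then on $n$. The claim is clear for $J=\varnothing$ and for $n<0$. Let $p=|J|>0$ and $C_a=\bigoplus_{I\subseteq J,\,|I|=a}C^I_\lambda$. For $I\subseteq I'$, the projection $C^I_\lambda\to C^{I'}_\lambda$ sends $x_u\otimes1$ to $x_u\otimes1$ if $u\in W^{I'}$, and to $0$ otherwise. With the usual simplicial signs, these projections give a complex of $A_J$-modules
\begin{equation}\label{eq:coxeter}
0\longrightarrow Z\longrightarrow C_0\longrightarrow C_1\longrightarrow\cdots\longrightarrow C_p=\Q_\lambda\longrightarrow0,
\end{equation}
where $Z$ is the kernel of $C_0\to C_1$. The basis elements labelled by a fixed $u\in W_J$ span the augmented cochain complex of the simplex on $J\setminus D(u)$, which is exact unless $u=w_J$. Hence \eqref{eq:coxeter} is exact and $Z$ is spanned by $x_{w_J}\otimes1$. Thus $Z$ is a copy of $\Q_{w_J\lambda}$ in degree $l(w_J)$ and $L$-degree $L(w_J)$. Note that $w_J\lambda$ is $J$-odd.

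Suppose that the $L$-degree $b$ occurs in $\Tor_n^{A_J}(\Q,\Q_\lambda)$. Break \eqref{eq:coxeter} into short exact sequences. The long exact sequences show that $b$ occurs in $\Tor_{n-a}^{A_J}(\Q,C_{p-1-a})$ for some $0\leq a<p$, or in $\Tor_{n-p}^{A_J}(\Q,Z)$. In the first case $2b\leq n-a$, by \eqref{eq:shapiro} and induction on $|J|$. In the second case, induction on $n$ gives
\[
2(b-L(w_J))\leq n-p-l(w_J),
\]
and so $2b\leq n-p+\varepsilon\leq n$ by Lemma~\ref{lem:top}.
\end{proof}

\subsection{A purity result for $L$}

The chains of $K_J^0$ are spanned by the elements $x_we$, where $e$ is a primitive idempotent of $\Q[M_J]$. These are $L$-homogeneous, since $L_\lambda(w)$ depends only on the values $\lambda(\alpha_j)$, $j\in J$. Hence $E$ inherits an $L$-grading.

\begin{prop}\label{prop:purity}
The exterior algebra $E$ has generators $y_1,\dots,y_r$ such that $y_i$ has degree $2d_i-1$, $L$-degree $d_i$ and character $\chi_i$. Moreover, $\Tor_n^{A_J}(\Q,\Q)$ is concentrated in $L$-degree $n/2$, and $r=\varepsilon$.
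\end{prop}

\begin{proof}
Conjugation by $M$ preserves both gradings. We may therefore lift a basis of the indecomposables to generators $y_i$ of degree $2d_i-1$, character $\chi_i$ and some $L$-degree $b_i$.

We have $H(A_J)=E\rtimes(M/M_J)$. Thus $\Tor^{H(A_J)}(\Q,\Q)$ is the space of $M$-coinvariants of a divided power algebra, on classes of total degree $2d_i$, $L$-degree $b_i$ and character $\chi_i$. It lies in even total degrees, so the spectral sequence
\[
\Tor^{H(A_J)}(\Q,\Q)\Longrightarrow\Tor^{A_J}(\Q,\Q),
\]
which respects $L$-degrees, degenerates. The divided square of the $i$-th class is fixed by $M$, and has degree $4d_i$ and $L$-degree $2b_i$. Lemma~\ref{lem:bound} now gives $b_i\leq d_i$.

On the other hand, $y_1\cdots y_r$ is a non-zero multiple of the fundamental class of $K_J^0$. This class is invariant under right translations, so it is proportional to $x_{w_J}\sum_{m\in M_J}m$ and has $L$-degree $L(w_J)$. By Lemma~\ref{lem:top} and \eqref{eq:dim},
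\[
\sum_ib_i=L(w_J)=\frac{l(w_J)+\varepsilon}{2}\geq\frac{l(w_J)+r}{2}=\sum_id_i.
\]
Hence $b_i=d_i$ for all $i$, and $r=\varepsilon$. The assertion about Tor follows from the spectral sequence.
\end{proof}

We write $t^\lambda$, $\lambda\in\Lambda$, for the basis of the group ring $\Z[\Lambda]$.

\begin{cor}\label{cor:theta}
In $\Z[\Lambda][X]$ we have
\[
\Theta_J(X):=\sum_{v\in W_J}(-1)^{l(v)}X^{L(v)}t^{v\rho-\rho}=\prod_{i=1}^r(1-t^{\chi_i}X^{d_i}).
\]
\end{cor}

\begin{proof}
The complex $A_Je_\rho$ has the basis $x_ve_\rho$, and $M$ acts on $x_ve_\rho$ from the left through $v\rho-\rho$. Its homology is $Ee_\rho\cong E$, with $M$ acting by conjugation. Now compare Euler characteristics, for each $L$-degree and each character of $M$.
\end{proof}

Thus $\Theta_J^{-1}$ is the $M$-equivariant Hilbert series of $\R[\fk_J]^{K_J^0}$. Since $K_J=K_J^0M$, it follows that
\begin{equation}\label{eq:molien}
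h_J=[t^0]\,\Theta_J^{-1},
\end{equation}
where $[t^\mu]$ extracts the coefficient of $t^\mu$. Also, $w_J$ is the only element of $W_J$ which inverts all its positive roots of odd height, as these include the simple ones. Comparing leading terms in Corollary~\ref{cor:theta} therefore gives
\begin{equation}\label{eq:leading}
(-1)^{l(w_J)}X^{L(w_J)}t^{w_J\rho-\rho}=\prod_{i=1}^r(-t^{\chi_i}X^{d_i}).
\end{equation}

\subsection{Proof of part \eqref{one} of Theorem~\ref{thm:main}}

\begin{prop}\label{prop:quotient}
Suppose that $L$ is proper and that $\lambda\in W_J\rho$ is $J$-odd. Then
\[
\sum_{u\in W^J}(-1)^{l(u)}X^{L_\lambda(u)}=F\cdot[t^{\lambda-\rho}]\,\Theta_J^{-1}.
\]
In particular $F^J=Fh_J$, and if $W$ is finite then $F=1/h_S$.
\end{prop}

\begin{proof}
Let $\Xi=\{v\rho-\rho\mid v\in W_J,\ v\rho\text{ is $J$-odd}\}$. Its elements vanish on the $\alpha_j$, $j\in J$, and so are fixed by $W_J$. For two of them we thus have $(v\rho-\rho)+(v'\rho-\rho)=vv'\rho-\rho$, so $\Xi$ is a subgroup of $\Lambda$. The $\chi_i$ also vanish on the $\alpha_j$, because $m_j\in K_J^0$. By Corollary~\ref{cor:theta}, $\Theta_J$ therefore lies in $\Z[\Xi][[X]]$, where it is a unit.

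For $I\in\{\varnothing,J\}$, define a $\Z[[X]]$-linear map $f^I\colon t^\rho\,\Z[\Xi][[X]]\to\Z[[X]]$ by
\[
f^I(t^\mu)=\sum_{u\in W^I}(-1)^{l(u)}X^{L_\mu(u)}\qquad(\mu\in\rho+\Xi).
\]
By Lemma~\ref{lem:proper} these series are defined, and $f^\varnothing=F\cdot[t^\rho]$. Applying \eqref{eq:additive} to the parabolic factorisation $W=W^JW_J$ yields $f^\varnothing(t^\mu)=f^J(t^\mu\Theta_J)$ for all $\mu\in\rho+\Xi$. By linearity,
\[
f^J(t^\lambda)=f^\varnothing(t^\lambda\Theta_J^{-1})=F\cdot[t^{\lambda-\rho}]\,\Theta_J^{-1}.
\]
For $\lambda=\rho$ this says $F^J=Fh_J$, by \eqref{eq:molien}. If $W$ is finite, we may take $J=S$ and obtain $1=Fh_S$.
\end{proof}

\subsection{Explicit formulae}\label{subsec:explicit}

The polynomial $\Theta_J$ is multiplicative over the connected components of $J$. For connected $J$, the pairs $(d_i,\chi_i)$ are listed below in Bourbaki's numbering. An entry $d\,[a,b,\dots]$ means that $\chi=\alpha_a^\vee+\alpha_b^\vee+\cdots$, and $\chi=0$ where there is no bracket.
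\[
\begin{array}{lll}
J&\fk_J&(d_i,\chi_i)\\\hline
A_{2n}&\so_{2n+1}&2,4,\dots,2n\\
A_{2n-1}&\so_{2n}&2,4,\dots,2n-2;\ n\,[1,3,\dots,2n-1]\\
B_n&\mathfrak u_n&d\ (d\leq n\text{ even});\ d\,[n]\ (d\leq n\text{ odd})\\
C_n&\so_n\oplus\so_{n+1}&d\ (d<n\text{ even});\ d\ (d\leq n\text{ even});\ \lceil n/2\rceil\,[1,3,5,\dots]\\
D_n&\so_n\oplus\so_n&d\text{ and }d\,[n-1,n]\ (d<n\text{ even});\text{ for even $n$ also}\\
&&\frac n2\,[1,3,\dots,n-3,n-1]\text{ and }\frac n2\,[1,3,\dots,n-3,n]\\
E_6&\mathfrak{sp}(4)&2,4,6,8\\
E_7&\su_8&2,4,6,8;\ d\,[2,5,7]\ (d=3,5,7)\\
E_8&\so_{16}&2,4,6,8,8,10,12,14\\
F_4&\mathfrak{sp}(3)\oplus\su_2&2,2,4,6\\
G_2&\so_4&2,2
\end{array}
\]
Indeed, $M$ acts on $\fk_J$ through the $2$-torsion of the adjoint torus. In the classical types one reads off the action of diagonal matrices on characteristic polynomials and Pfaffians. Here a diagonal similitude with multiplier $-1$ induces an outer automorphism of $\mathfrak u_n$ in type $B_n$, and interchanges the two summands in type $D_n$. In the exceptional types, the only non-empty sum of distinct simple coroots which is even on all simple roots is $[2,5,7]$ in $E_7$. For $E_7\subset E_8$ this sum equals $w_J\rho-\rho\neq0$, so by \eqref{eq:leading} an outer automorphism of $\su_8$ does occur. It acts by $(-1)^d$ on invariants of degree $d$. The table is not used in the proofs of our theorems.

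\begin{exa}
Let $J$ be of type $E_7$ in $E_8$. The character $[2,5,7]$ is odd on $\alpha_8$, so \eqref{eq:finite} and \eqref{eq:molien} give
\[
F^J(X)=(1+X^6)(1-X^8)(1+X^8+X^{10}+X^{12}).
\]
\end{exa}

\section{The case $J$ arbitrary}\label{sec:arbitrary}

Part \eqref{two} of Theorem~\ref{thm:main} follows from the next result, applied to $J$ and to $S$, since $F^S=1$.

\begin{prop}\label{prop:rational}
If $L$ is proper and $J\subseteq S$, then
\[
F^J(X)=F(X)\sum_{I\subseteq J\text{ spherical}}(-1)^{|I|}h_I(X^{-1}).
\]
\end{prop}

\begin{proof}
By inclusion and exclusion, $F^J=\sum_{I\subseteq J}(-1)^{|I|}\Sigma_I$, where $\Sigma_I$ is the sum of $(-1)^{l(w)}X^{L(w)}$ over all $w$ with $I\subseteq D(w)$. Such $w$ exist only if $I$ is spherical, and then they are the elements $uw_I$ with $u\in W^I$. Since $w_I\rho$ is $I$-odd, \eqref{eq:additive} and Proposition~\ref{prop:quotient} give
\[
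\Sigma_I=F\cdot[t^0]\Bigl((-1)^{l(w_I)}X^{L(w_I)}t^{w_I\rho-\rho}\,\Theta_I(X)^{-1}\Bigr).
\]
By \eqref{eq:leading}, the expression in brackets is $\Theta_I(X^{-1})^{-1}$. Hence $\Sigma_I=F(X)h_I(X^{-1})$ by \eqref{eq:molien}.
\end{proof}

\section{The case $W$ affine}\label{sec:affine}

Assume now that the Cartan matrix is affine. Every $J\neq S$ is spherical and no element has descent set $S$, so $\sum_{J\subseteq S}(-1)^{|J|}F^J=0$. Proposition~\ref{prop:quotient} turns this into
\begin{equation}\label{eq:alcove}
\frac1F=\sum_{J\subsetneq S}(-1)^{|S|-|J|-1}h_J.
\end{equation}
We shall evaluate this sum using the action $(g',g'')\cdot u=g'ug''^{-1}$ of $\Gamma=K'\times K''$ on $U$.

\subsection{The orbit space}

Let $T$ be the subtorus of the pinned maximal torus of $U$ fixed by $\sigma$, and $\mathfrak t$ its Lie algebra. For $x\in\mathfrak t$ put $g_x=\exp(x)\sigma\in U\rtimes\langle\sigma\rangle$ and $u_x=\exp(x/2)$. We need two classical facts.

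The first is the classification of twisted conjugacy classes; see \cite[Chapter~8]{Kac} and \cite{MW}. There is a simplex $\Delta\subset\mathfrak t$, with walls indexed by $S$, which is a fundamental domain for the group generated by the reflections in its walls. The elements $g_x$, $x\in\Delta$, represent the $U$-conjugacy classes in $U\sigma$ without repetition. For $J\subsetneq S$, let $\Delta_J$ be the closed face on the walls in $J$; it has dimension $|S|-|J|-1$. For $x$ in its relative interior, the centraliser $U_J$ of $g_x$ in $U$ is connected, depends only on $J$, and has maximal torus $T$. Its root datum is that of $G_J$ with $Q$ replaced by $Q/\Z\delta$, where $\delta$ is the null root. Its simple roots are the linear parts of equations for the walls in $J$.

The second fact is that $U=K'TK''$. This holds by \cite[Theorem~1]{Matsuki}, because $\mathfrak t$ is maximal abelian in the intersection of the $(-1)$-eigenspaces of $\theta$ and $\sigma\theta$.

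\begin{lem}\label{lem:orbits}
The map $x\mapsto u_x$ induces a homeomorphism $\Delta\to\Gamma\backslash U$. The stabiliser of $u_x$ is the same group $\Gamma_J$ for all $x$ in the relative interior of $\Delta_J$, and its ring of invariant polynomials is isomorphic to $R_J$.
\end{lem}

\begin{proof}
The map $u\mapsto u\cdot(\sigma\theta)(u)^{-1}\cdot\sigma$ induces an injection $U/K''\to U\sigma$. It turns left translation by $K'$ into conjugation, and it sends $u_x$ to $g_x$.

As $\theta(g_x)=g_x^{-1}$, the involution $\theta$ preserves $U_J$. It also inverts $T$, so $U_J^\theta=K'\cap U_J$ is a maximal compact subgroup of the split real form of $U_J$. This form is the quotient of $G_J$ by a central $\mathbb G_m$. Thus $U_J^\theta$ is the quotient of $K_J$ by a central subgroup of order $2$. It has ring of invariants $R_J$, and it contains representatives of the Weyl group of $U_J$.

In particular, for each wall some element of $K'$ centralises the $g_y$ with $y$ on that wall, and acts on $\mathfrak t$ as the corresponding linear reflection. Writing $g_x=\exp(x-y)g_y$, we see that it conjugates $g_x$ to $g_{x'}$, where $x'$ is the mirror image of $x$. As $U=K'TK''$, every orbit therefore contains some $u_x$ with $x\in\Delta$, and $x$ is unique by the first fact. The resulting continuous bijection of compact Hausdorff spaces is a homeomorphism.

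The stabiliser of $u_x$ is $\{(g,u_x^{-1}gu_x)\mid g\in U_J^\theta\}$. It does not depend on $x$, since $u_xu_y^{-1}$ is central in $U_J$ for $x,y\in\Delta_J$.
\end{proof}

Let $R'$ and $R''$ be the rings of invariant polynomials of $K'$ and $K''$. The equivariant cohomology $\mathcal H=H_\Gamma^*(U;\R)$ is an algebra over $R'\otimes R''$.

\begin{lem}\label{lem:bigrading}
There is an algebra bigrading $\mathcal H=\bigoplus_{c,b}\mathcal H^{c,b}$, with $\mathcal H^{c,b}$ in degree $c+2b$, such that $R'\otimes R''$ maps to $\mathcal H^{0,*}$. The $R'\otimes R''$-module $\mathcal H^{c,*}$ is the $c$-th cohomology of a complex with terms $\bigoplus_{\dim\Delta_J=c}R_J$, where $b$ is the polynomial degree. Consequently,
\[
\frac1F=\sum_{c,b}(-1)^c\dim\mathcal H^{c,b}\,X^b.
\]
\end{lem}

\begin{proof}
By continuity, $\Gamma_I$ fixes $u_x$ for all $x\in\Delta_I$. For $I\subseteq J$ we thus have $\Gamma_I\subseteq\Gamma_J$, and a restriction map $R_J\to R_I$. Let $\mathcal D$ be the algebra of families of smooth forms $\omega_J\in\Omega^*(\Delta_J)\otimes R_J$ such that, for $I\subseteq J$, the forms $\omega_I$ and $\omega_J$ have the same image in $\Omega^*(\Delta_J)\otimes R_I$. It carries the de Rham differential, and is bigraded by the form degree $c$ and the polynomial degree $b$.

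Pull back equivariant forms along the maps $\Delta_J\to U$, $x\mapsto u_x$, restricting from $\Gamma$ to $\Gamma_J$. Since $\Gamma_J$ acts trivially on $\Delta_J$, this gives a morphism of differential graded algebras from the Cartan model $\Omega_\Gamma(U)$ to $\mathcal D$. It is induced by a morphism of complexes of fine sheaves on $\Delta=\Gamma\backslash U$. At a point $x$ in the relative interior of $\Delta_J$, evaluation at $x$ identifies the cohomology of either stalk with $R_J$. For the first complex this follows from the slice theorem. For the second it follows from the Poincar\'e lemma, since radial contraction to $x$ preserves all faces through $x$. Hence $\mathcal H\cong H^*(\mathcal D)$, which gives the bigrading.

Moreover, the second complex resolves a sheaf which is constant on open faces, with stalks $R_J$. The cohomology of such a sheaf is computed by its cellular cochain complex, which has the stated terms. The last assertion now follows from \eqref{eq:alcove}.
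\end{proof}

\subsection{Proof of part \eqref{three} of Theorem~\ref{thm:main}}

\begin{prop}\label{prop:affine}
Let $h'$ and $h''$ be the Hilbert series of $R'$ and $R''$. Then $1/F=h'h''\prod_{i=1}^N(1-X^{n_i^*})$.
\end{prop}

\begin{proof}
Let $f_1,\dots,f_N$ be basic invariants of $U$, and let $\phi_i\in R'\otimes R''$ be the difference of the two restrictions of $f_i$. The Borel construction of $U$ is the homotopy pull-back of $BK'\to BU\leftarrow BK''$. By the standard model for a pull-back \cite[Section~15]{FHT}, $\mathcal H$ is the homology of the Koszul algebra of $\phi_1,\dots,\phi_N$ over $R'\otimes R''$, the $i$-th exterior generator having degree $2n_i-1$. Put $\overline R=(R'\otimes R'')/(\phi_1,\dots,\phi_N)$. This is the image of $R'\otimes R''$ in $\mathcal H$, so it lies in $\mathcal H^{0,*}$.

\medskip
\emph{Case $k=2$.} The outer class of $\theta$ is given by minus the longest element of the Weyl group of $U$, so it is trivial or equal to that of $\sigma$. Hence one of $\theta$ and $\sigma\theta$ is inner, and one of $K'$ and $K''$ has rank $N$. The $f_i$ restrict to a system of parameters for the invariants of that group. Together with generators of the other ring, the $\phi_i$ thus form a system of parameters for the polynomial ring $R'\otimes R''$. They are therefore a regular sequence. So $\mathcal H=\overline R$, with Hilbert series $h'h''\prod_i(1-X^{n_i})$, and Lemma~\ref{lem:bigrading} gives the claim.

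\medskip
\emph{Case $k=1$.} Here $K'=K''$ and $|S|=N+1$. Number the $f_i$ so that exactly $n_1,\dots,n_p$ are odd. Apply Proposition~\ref{prop:purity} and the proof of Lemma~\ref{lem:top} to the finite root system dual to that of $U$. They show that $\rk K'=N-p$, that $\phi_1=\dots=\phi_p=0$, and that the remaining $f_i$ restrict to a system of parameters for $R'$. As before, $\phi_{p+1},\dots,\phi_N$ is a regular sequence. Hence $\overline R$ has Hilbert series $h'h''\prod_{i>p}(1-X^{n_i})$, and
\[
\mathcal H=\overline R\otimes\textstyle\bigwedge(z_1,\dots,z_p),\qquad\deg z_i=2n_i-1.
\]
Any homogeneous lifts of a basis of the indecomposables of $\mathcal H/\overline R_{>0}\mathcal H$ may serve as the $z_i$, so we may assume that $z_i\in\mathcal H^{c_i,b_i}$. Each $c_i$ is odd.

We claim that $c_i=1$ for all $i$. Multiplication $R'\otimes R'\to R'$ factors through $\overline R$, so $R'$ embeds in $\overline R$. Thus $z_1\cdots z_p$ is not an $R'$-torsion element. On the other hand, if $\dim\Delta_J=N-|J|>p$ then, by Lemma~\ref{lem:top},
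\[
\rk K_J\leq|J|<N-p=\rk K'.
\]
The map $R'\to R_J$ then has a non-zero kernel, for reasons of Krull dimension. By Lemma~\ref{lem:bigrading}, $\mathcal H^{c,*}$ is therefore a torsion $R'$-module for $c>p$. It follows that $\sum_ic_i\leq p$, which proves the claim.

Hence $b_i=n_i-1$, and $z_i$ contributes the factor $1-X^{n_i-1}$ to the formula in Lemma~\ref{lem:bigrading}.
\end{proof}

\begin{exa}
For the affine symmetric group of type $A_{n-1}^{(1)}$ we have $U=\mathrm{SU}(n)$ and $K'=K''=\mathrm{SO}(n)$. Thus
\[
F(X)=\begin{cases}1&\text{if $n$ is odd},\\(1-X^{n/2})/(1+X^{n/2})&\text{if $n$ is even}.\end{cases}
\]
In type $D_{n+1}^{(2)}$, the statistic $L$ extends that of \cite{SV} on $B_n$. The transposed type is $C_n^{(1)}$, so $K'=K''=\mathrm U(n)$ and
\[
F(X)=\prod_{i=1}^n\frac{1-X^i}{1+X^i}.
\]
\end{exa}

\section{Proof of Theorem~\ref{thm:weights}}\label{sec:weights}

Let $W$ be finite, and put $A=A_S$, $Z=K/K_J$ and $C=A\otimes_{A_J}\Q$. The projection $K\to Z$ is cellular. It sends the chain $x_wm$ to the Bruhat cell of $w$ if $w\in W^J$, and to $0$ otherwise. It thus identifies $C$ with the cellular chain complex of $Z$. In $C$ the cell of $w$ has $L$-degree $L(w)$, so the first assertion follows from Lemma~\ref{lem:grading}.

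Consider the Eilenberg--Moore spectral sequence of the fibration $Z\to EK\times_KZ\to BK$, with rational coefficients:
\[
E_2^{-p,q}=\Tor_p^{H^*(BK)}\bigl(H_K^*(Z),\Q\bigr)^q\Longrightarrow H^{q-p}(Z).
\]
It defines an increasing filtration of $H^i(Z)$, indexed by $q$, with subquotients $E_\infty^{i-q,q}$. We identify this filtration in two ways.

First, the bar constructions $\mathrm B(\Q,A,\Q)$ and $\mathrm B(\Q,A,C)$, with deconcatenation, are models for the chain coalgebra of $BK$ and the chain comodule of $EK\times_KZ$. The inclusion of $C$ models the inclusion of the fibre. See \cite{Milgram,FHTdga}; one passes multiplicatively between singular and cellular chains through the singular $n$-chains of the $n$-skeleton whose boundaries lie in the $(n-1)$-skeleton. These models are of finite type and carry $L$-gradings. On dualising, we find that the whole spectral sequence is $L$-graded, compatibly with the $L$-grading of $H^*(Z)$.

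By \eqref{eq:shapiro} and Proposition~\ref{prop:purity}, both $H^q(BK)$ and $H_K^q(Z)$ are concentrated in $L$-degree $q/2$. The same is then true of $E_2^{-p,q}$, and hence of $E_\infty^{-p,q}$. So the $q$-th step of the filtration is $\bigoplus_{2b\leq q}H^i(C^*(b))$.

Secondly, we use a theorem of Franz and Weber \cite[Theorems~1.3 and~1.6]{FW}. If a connected complex linear algebraic group acts on a variety whose equivariant cohomology is pure, then the above filtration of the cohomology of the variety is its weight filtration. The group $K_\C$ is connected, and $H_{K_\C}^*(Y_J)=H^*(B(K_J)_\C)$ is pure by \cite[Section~9.1]{Deligne}. The inclusions $K\subset K_\C$ and $Z\subset Y_J$ are homotopy equivalences, so they identify the two spectral sequences. This proves the formula for $\mathcal W$.

Finally, in type $B_n$ with $J=S\setminus\{i_1\}$, we have
\[
Y_J=\mathrm{GL}_n(\C)\big/\bigl(\mathrm{GL}_{i_1}(\C)\times\mathrm O_{n-i_1}(\C)\bigr).
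\]
The symmetric matrices of rank $n-i_1$ form a single $\mathrm{GL}_n(\C)$-orbit, whose stabiliser is the semidirect product of $\mathrm{GL}_{i_1}(\C)\times\mathrm O_{n-i_1}(\C)$ with a vector group. Thus $Y_J$ maps onto this orbit as a bundle of affine spaces, and the induced map in cohomology is an isomorphism of mixed Hodge structures. \qed

\end{document}
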